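\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem*{notations}{Notation}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The coefficient problem for subordinate functions]{Composition operators with arbitrary symbols and the coefficient problem for subordinate functions}
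\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every function $f$ holomorphic in the unit disk $\D$ and every $n\geq1$, we determine, up to absolute constants, the largest $n$th Taylor coefficient of a function subordinate to $f$. Equivalently, we describe the absolutely convex hull of the $n$th columns of the matrices
\[
A_\varphi=\big(\widehat{\varphi^k}(n)\big)_{k,n\geq0},
\]
where $\varphi$ runs over all holomorphic self-maps of $\D$ fixing the origin. The answer is given by the superharmonic majorants of $(1-|z|^2)|f'(z)|$.

We also prove that all holomorphic maps of $\D$ into a plane domain $\Omega$ have bounded Taylor coefficients if and only if $\dist(\cdot,\partial\Omega)$ has a superharmonic majorant on $\Omega$, and that their coefficients all tend to zero if and only if this distance is majorized by a Green potential. For functions omitting $2\pi i\Z$, the largest $n$th coefficient is asymptotic to $4\log n$.

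Finally, we characterize the functions and the spaces that every composition operator sends into a weighted Beurling--Sobolev space $\ell^\infty_a(w)$.
\end{abstract}

\maketitle

\section{Introduction, main results and outline of the proofs}

We write $H(\D)$ for the space of holomorphic functions on the unit disk $\D$, and $H(\overline\D)$ for the space of those that are holomorphic near $\overline\D$. In this paper a \emph{symbol} is any holomorphic map $\varphi:\D\to\D$, with no boundary regularity, and $\cS$ is the set of symbols with $\varphi(0)=0$. The composition operator $C_\varphi:f\mapsto f\circ\varphi$ acts on Taylor coefficients through the matrix
\[
A_\varphi:=\big(\widehat{\varphi^k}(n)\big)_{k,n\geq0},\qquad
\widehat{f\circ\varphi}(n)=\sum_{k\geq0}\widehat f(k)\,\widehat{\varphi^k}(n).
\]
The size of the coefficients is measured by the Beurling--Sobolev spaces
\[
\ell^p_a(w):=\{f\in H(\D):\ (\widehat f(n)w_n)_{n\geq0}\in\ell^p\},\qquad 1\leq p\leq\infty,
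\]
where $w$ is a positive weight, omitted when $w=1$. The weight is \emph{slowly oscillating} if $w_k\asymp w_n$ for $n\leq k\leq2n$.

For $\varphi\in H(\overline\D)$ the matrix $A_\varphi$ is well understood. Its rows were estimated by Newman \cite{Newman} and by Blyudze and Shimorin \cite{BS}. Charpentier and Zarouf \cite{CZ} recently estimated its columns, and found all the exponents for which $C_\varphi$ maps $\ell^p_a$ into $\ell^q_a$. These works depend on the Taylor expansion of $\varphi$ at the points where $|\varphi|=1$. For general symbols, Zorboska \cite{Zorboska} asked on which spaces $\ell^2_a(w)$ \emph{all} composition operators are bounded, and the answer was given by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR1}. For $p\neq2$ a nontrivial automorphism is already unbounded on every $\ell^p_a(w)$ \cite{LLQR2}. The question is then how large the coefficients of $f\circ\varphi$ can be.

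\medskip

We study this question through the quantity
\[
\Lambda_n(f):=\max_{\varphi\in\cS}\big|\widehat{f\circ\varphi}(n)\big|,\qquad f\in H(\D),\ n\geq1.
\]
It depends only on $\widehat f(1),\dots,\widehat f(n)$, and it is the support function of the absolutely convex hull of the $n$th columns of the matrices $A_\varphi$, $\varphi\in\cS$. The functions $f\circ\varphi$, $\varphi\in\cS$, are the functions \emph{subordinate} to $f$. Estimating $\Lambda_n(f)$ is therefore the coefficient problem for subordinate functions, which goes back to Littlewood \cite{Littlewood25} and Rogosinski \cite{Rogosinski}; see \cite[Chapter~6]{Duren}. Put
\[
\rho_n:=e^{-1/n},\qquad M(r,f):=\frac1{2\pi}\int_0^{2\pi}|f(re^{it})|\,dt,\qquad u_f(z):=(1-|z|^2)|f'(z)|.
\]
Three general bounds are classical:
\begin{equation}\label{eq-classical}
\Lambda_n(f)\leq eM(\rho_n,f),\qquad
\Lambda_n(f)^2\leq\sum_{k=1}^n|\widehat f(k)|^2,\qquad
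\Lambda_n(f)\leq\frac e2\sup_\D u_f.
\end{equation}
The first is due to Littlewood, the second to Rogosinski, and the third is the usual estimate for Bloch functions. None of them has the right order in general. For $f(z)=1/(1-z)$ they give $O(\log n)$, $O(\sqrt n)$ and $\infty$, whereas $\Lambda_n(f)=1$.

Our main result gives the right order for every $f$ and every $n$. Define
\begin{align*}
\cN(f)&:=\inf\{V(0):\ V\text{ is superharmonic on }\D\text{ and }V\geq u_f\},\\
\cN_n(f)&:=\inf\{\cN(F):\ F\in H(\D),\ \widehat F(k)=\widehat f(k)\text{ for }1\leq k\leq n\},
\end{align*}
with $\inf\emptyset=\infty$.

\begin{thm}\label{thm-main}
There is an absolute constant $c>0$ such that, for every $f\in H(\D)$ and every $n\geq1$,
\[
c\,\cN_n(f)\leq\Lambda_n(f)\leq\frac e2\,\cN_n(f).
\]
\end{thm}

In particular, $\Lambda_k(f)\leq C\Lambda_n(f)$ whenever $k\leq n$, with $C$ absolute. When $n$ is allowed to vary we obtain the best constants, and we can pass from the extremal problem to individual symbols. By a \emph{potential} on a domain we mean a nonnegative superharmonic function whose greatest harmonic minorant is zero, that is, a Green potential.

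\begin{thm}\label{thm-bounded}
For every $f\in H(\D)$,
\begin{equation}\label{eq-sharp}
\cN(f)\leq\liminf_{n\to\infty}\Lambda_n(f)\leq\sup_{n\geq1}\Lambda_n(f)\leq\frac e2\,\cN(f),
\end{equation}
and the constants $1$ and $e/2$ are best possible. Moreover:
\begin{enumerate}
\item $f\circ\varphi\in\ell^\infty_a$ for every symbol $\varphi$ if and only if $u_f$ has a superharmonic majorant on $\D$;
\item $\widehat{f\circ\varphi}(n)\to0$ for every symbol $\varphi$ if and only if $u_f$ is majorized by a potential on $\D$.
\end{enumerate}
\end{thm}

A central purpose of subordination has been to find out what the range of a function says about its coefficients. Given a domain $\Omega\subset\C$, must every holomorphic $f:\D\to\Omega$ have bounded coefficients? Must they tend to zero? Questions of this kind were studied by Littlewood \cite{Littlewood25,Littlewood44} and Hayman \cite{Hayman52}, and are collected in \cite[Chapter~5]{HL}. The coefficients are bounded if $\Omega$ lies in a half-plane, and also if
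\[
d_\Omega(z):=\dist(z,\partial\Omega)
\]
is bounded on $\Omega$. The closest earlier work known to us is that of Hayman, Patterson and Pommerenke \cite{HPP} and of Fern\'andez \cite{F1,F2}, where the logarithmic capacity of $\C\setminus\Omega$ enters the problem. We claim no novelty for assertions (1) and (2) below when $d_\Omega$ is bounded or when this capacity is zero. We know of no earlier necessary and sufficient condition that covers all domains.

\begin{thm}\label{thm-domain}
Let $\Omega\subset\C$ be a domain whose complement has at least two points.
\begin{enumerate}
\item Every holomorphic $f:\D\to\Omega$ has bounded Taylor coefficients if and only if $d_\Omega$ has a superharmonic majorant on $\Omega$.
\item Every holomorphic $f:\D\to\Omega$ satisfies $\widehat f(n)\to0$ if and only if $d_\Omega$ is majorized by a potential on $\Omega$.
\item For every $a\in\Omega$, with absolute constants,
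\[
\sup_{\substack{f:\D\to\Omega\\ f(0)=a}}\ \sup_{n\geq1}|\widehat f(n)|
\asymp\inf\{W(a):\ W\text{ is superharmonic on }\Omega,\ W\geq d_\Omega\}.
\]
\end{enumerate}
\end{thm}

A classical borderline case, tied to the modular function, is that of the functions omitting the values $2\pi ik$, $k\in\Z$; see \cite{Littlewood44} and \cite[Chapter~5]{HL}. Their coefficients are known to be $O(\log n)$. To our knowledge, it was not known whether this order is attained. It is, and the constant can be computed.

\begin{thm}\label{thm-log}
Let $\Omega=\C\setminus2\pi i\Z$ and $a\in\Omega$. Over all holomorphic $f:\D\to\Omega$ with $f(0)=a$,
\[
\max_f|\widehat f(n)|=4\log n+O(\log\log n),\qquad n\to\infty.
\]
Moreover, one of these functions satisfies $\limsup_n|\widehat f(n)|/\log n=4$.
\end{thm}

In the last part of the paper we return to weighted Beurling--Sobolev spaces. We write $f_r(z)=f(rz)$.

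\begin{thm}\label{thm-weighted}
Let $w$ be a nonincreasing slowly oscillating weight and let $f\in H(\D)$. The following are equivalent:
\begin{enumerate}
\item $f\circ\varphi\in\ell^\infty_a(w)$ for every symbol $\varphi$;
\item $\sup_{n\geq1}w_n\Lambda_n(f)<\infty$;
\item $\sup_{n\geq1}w_n\,\cN(f_{\rho_n})<\infty$.
\end{enumerate}
If $w_n=(n+1)^{-\alpha}$ with $\alpha>0$, they are also equivalent to $M(r,f)=O((1-r)^{-\alpha})$.
\end{thm}

Thus Littlewood's bound is always sharp on the scale of positive powers of $n$. By the closed graph theorem, Theorem~\ref{thm-weighted} also answers the analogue of Zorboska's question for the target $\ell^\infty_a(w)$. If a Banach space $X$ is continuously embedded in $H(\D)$, all composition operators are bounded from $X$ to $\ell^\infty_a(w)$ exactly when each $f\in X$ satisfies (3). For Beurling--Sobolev spaces this condition becomes explicit.

\begin{cor}\label{cor-weights}
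Let $v$ and $w$ be slowly oscillating weights, with $w$ nonincreasing. Let $p\in[1,\infty]$ and $1/s=\max(0,1/2-1/p)$. Then $C_\varphi:\ell^p_a(v)\to\ell^\infty_a(w)$ is bounded for every symbol $\varphi$ if and only if
\[
\sup_{n\geq1}\,w_n\big\|(1/v_k)_{1\leq k\leq n}\big\|_{\ell^s}<\infty.
\]
\end{cor}

All these statements concern the whole family of symbols. We do not characterize the individual symbols outside $H(\overline\D)$ that act boundedly on $\ell^p_a$.

\medskip

We now describe the proofs. The upper bound in Theorem~\ref{thm-main} follows from the Schwarz--Pick lemma, and the work lies in the lower bounds. To make the $n$th coefficient large, we add to a symbol $\omega$ an oscillation of frequency $n$ and of amplitude $1-|\omega|$. This produces a coefficient of the size of the boundary integral of $u_f\circ\omega$. Carleson and Jones \cite{CJ} used perturbations in a similar spirit to compare coefficients with integral means of derivatives for univalent functions.

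If $n$ may be taken arbitrarily large, a suitable $\omega$ is provided by the method of analytic disks of Poletsky \cite{Poletsky} and of Bu and Schachermayer \cite{BuS}. This leads to Theorem~\ref{thm-bounded}, but gives no control on $n$. For Theorem~\ref{thm-main} the amplitude must be Lipschitz with an absolute constant. We achieve this by taking for $\omega$ the conformal map onto the disk with a random family of radial slits. The slits are drawn according to a measure given by the duality for harmonic majorants of Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT}. The constraint on this measure is just what is needed to keep the conformal distortion bounded near the middle of each slit.

\medskip

Section~\ref{sec-prelim} gathers some elementary estimates. Theorem~\ref{thm-main} is proved in Section~\ref{sec-columns} and Theorem~\ref{thm-bounded} in Section~\ref{sec-bounded}. Section~\ref{sec-domain} contains the proofs of Theorems~\ref{thm-domain} and~\ref{thm-log}, together with examples. Weights are treated in Section~\ref{sec-weighted}.

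\begin{notations}
We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The normalized Lebesgue measure on $\T=\partial\D$ is $m$, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ are the norms of $L^1(m)$, $L^\infty(m)$. Area measure is $dA$. The Poisson kernel is $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$, and $\sigma_n$ is the Fej\'er mean of degree $n$.

The set $\cS$ carries the topology of locally uniform convergence, for which it is compact and metrizable. For $\cU\subset\cS$ we put
\[
\Lambda_n(f,\cU):=\sup_{\varphi\in\cU}\big|\widehat{f\circ\varphi}(n)\big|.
\]
The finite Blaschke products vanishing at $0$ are dense in $\cS$, by Carath\'eodory's theorem, and they preserve $m$. We use Littlewood's subordination principle in the following form: composition with $\varphi\in\cS$ does not increase the mean of a subharmonic function over a circle centered at $0$. Standard facts on conformal maps and on superharmonic functions can be found in \cite{Pommerenke} and \cite{Ransford}.
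\end{notations}

\section{Preliminary results}\label{sec-prelim}

We begin with the upper estimate.

\begin{lem}\label{lem-upper}
Let $f\in H(\D)$, let $\varphi$ be a symbol and let $n\geq1$. Then $u_{f\circ\varphi}\leq u_f\circ\varphi$ and
\begin{equation}\label{eq-cauchy}
\big|\widehat{f\circ\varphi}(n)\big|\leq\frac e2\int_\T u_{f\circ\varphi}(\rho_n\zeta)\,dm(\zeta).
\end{equation}
Consequently $|\widehat{f\circ\varphi}(n)|\leq\frac e2V(\varphi(0))$ for every superharmonic majorant $V$ of $u_f$, and $\Lambda_n(f)\leq\frac e2\cN_n(f)\leq\frac e2\cN(f)$.
\end{lem}

\begin{proof}
The first inequality is the Schwarz--Pick lemma. Cauchy's estimate for $(f\circ\varphi)'$ gives \eqref{eq-cauchy}, because
\[
n\rho_n^{n-1}(1-\rho_n^2)=\frac{2n}e\sinh\frac1n\geq\frac2e.
\]
The mean of $V\circ\varphi$ over $\rho_n\T$ is at most $V(\varphi(0))$. Finally, $\Lambda_n(f)$ depends only on $\widehat f(1),\dots,\widehat f(n)$.
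\end{proof}

For $G\in H(\D)$ and $n\geq0$, let $\|G\|_{1,n}$ be the infimum of $\|Q\|_1$ over the polynomials $Q$ such that $\widehat Q(k)=\widehat G(k)$ for $0\leq k\leq n$.

\begin{lem}\label{lem-quotient}
Let $G\in H(\D)$ and $n\geq1$. Then
\begin{enumerate}
\item $\|G\|_{1,n}=\sup\{|\widehat{gG}(n)|:\ g\in H^\infty,\ \|g\|_\infty\leq1\}$;
\item $\|G\|_{1,n}\leq e\|G_{\rho_n}\|_{1,n}$ and $\cN_n(G)\leq e\,\cN(G_{\rho_n})$;
\item $\|G\|_{1,n}\geq\|\sigma_nG\|_1$ and, if $G\in H(\overline\D)$, then $\|G\|_{1,n}\geq\|G\|_1-\frac3n\|G'\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The annihilator in $L^\infty$ of $\{\zeta^k:k>n\}$ is $\overline\zeta^{\,n}H^\infty$, so this is the Hahn--Banach theorem.

(2) The operator
\[
TF(z)=e\int_\T F(z\overline\zeta)\,\zeta^nP(\rho_n,\zeta)\,dm(\zeta)
\]
multiplies $\widehat F(k)$ by $e\rho_n^{|n-k|}$, which equals $\rho_n^{-k}$ for $k\leq n$. Clearly $\|TF\|_1\leq e\|F\|_1$. If $V$ is a superharmonic majorant of $u_F$, then $e\int V(z\overline\zeta)P(\rho_n,\zeta)\,dm(\zeta)$ is one of $u_{TF}$. Hence $\cN(TF)\leq e\,\cN(F)$, and both inequalities follow.

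(3) If $Q$ is as in the definition, then $\|\sigma_nG\|_1=\|\sigma_nQ\|_1\leq\|Q\|_1$. Next put $N=n+1$. The function $N(G-\sigma_nG)$ is obtained from $zG'$ by the Fourier multiplier $\min(1,N/|k|)=\alpha_k-(1-|k|/N)_+$, where $\alpha_k=2-|k|/N$ for $|k|\leq N$ and $\alpha_k=N/|k|$ otherwise. The even sequence $(\alpha_k)$ is convex on $k\geq0$ and tends to $0$, so it is positive definite. The multiplier thus has norm at most $\alpha_0+1=3$ on $L^1$.
\end{proof}

Our lower bounds for a fixed $n$ rest on the following remark. Suppose that $\varphi_\lambda(z)$ is holomorphic in $(\lambda,z)$ and that $\varphi_\lambda\in\cU$ for $|\lambda|<t$. Then $\lambda\mapsto\widehat{f\circ\varphi_\lambda}(n)$ is holomorphic, and Cauchy's estimate for its derivative at $0$ reads
\begin{equation}\label{eq-variation}
\Lambda_n(f,\cU)\geq t\,|\widehat{G}(n)|,\qquad\text{where } G=(f'\circ\varphi_0)\,\partial_\lambda\varphi_\lambda\big|_{\lambda=0}.
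\end{equation}

\begin{lem}\label{lem-blaschke}
Let $B\in\cS$ be a finite Blaschke product and let $r,t\in(0,1)$. Assume that $\cU\subset\cS$ contains every $\varphi\in\cS$ with $\|\varphi-B\|_\infty\leq2(1-r)/(1-t)$. Then, for every $f\in H(\D)$ and $n\geq1$,
\[
\Lambda_n(f,\cU)\geq t(1-r^2)\,\|Bf'(rB)\|_{1,n}.
\]
\end{lem}

\begin{proof}
For $g\in H^\infty$ with $\|g\|_\infty\leq1$ and $|\lambda|<t$, the function
\[
\varphi_\lambda=B\,\frac{r+\lambda g}{1+r\lambda g}=B-B\,\frac{(1-r)(1-\lambda g)}{1+r\lambda g}
\]
belongs to $\cU$. We have $\varphi_0=rB$ and $\partial_\lambda\varphi_\lambda|_{\lambda=0}=(1-r^2)Bg$. Apply \eqref{eq-variation} and Lemma~\ref{lem-quotient}~(1).
\end{proof}

\section{The columns of the matrices $A_\varphi$ for arbitrary symbols}\label{sec-columns}

The goal of this section is Theorem~\ref{thm-main}. Its geometric part is the next proposition, in which $n$ does not appear. The neighborhood $\cV$ will be needed only in Section~\ref{sec-weighted}. Derivatives on $\T$ are taken with respect to arc length.

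\begin{prop}\label{prop-slits}
Let $\cV$ be a neighborhood of the identity map in $\cS$. There is a constant $C_\cV$ with the following property. For every $F\in H(\overline\D)$ there exist a harmonic majorant $H$ of $u_F$ on $\D$, a map $\omega\in\cV$ continuous on $\overline\D$, and a function $g\in C^1(\T)$ such that
\[
|g|\leq1-|\omega|\quad\text{and}\quad|g'|\leq1\quad\text{on }\T,\qquad
H(0)\leq C_\cV\Big|\int_\T g\,(F'\circ\omega)\,dm\Big|.
\]
\end{prop}

We first draw the consequences. The last integral is bounded in modulus by
\[
\int_\T u_F\circ\omega\,dm=\lim_{r\to1}\int_\T u_F(\omega(r\zeta))\,dm(\zeta)\leq\cN(F).
\]
Taking $\cV=\cS$, we see that for $F\in H(\overline\D)$
\begin{equation}\label{eq-harmonic}
u_F\text{ has a harmonic majorant }H\text{ with }H(0)\lesssim\cN(F),
\end{equation}
with an absolute constant. Comparisons of this type between harmonic and superharmonic majorants are due to Borichev, Nicolau and Thomas \cite{BNT}.

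\begin{prop}\label{prop-core}
Let $B\in\cS$ be a finite Blaschke product and let $\cU$ be a neighborhood of $B$ in $\cS$. There are $C$ and $n_0$, depending only on $B$ and $\cU$, such that
\[
\cN(f_{\rho_n})\leq C\Big(\Lambda_n(f,\cU)+\frac1nM(\rho_n,f')\Big),\qquad f\in H(\D),\ n\geq n_0.
\]
If $\cU=\cS$, one can take $n_0=1$.
\end{prop}

\begin{proof}
Choose $r\in(0,1)$ and $\varepsilon\in(0,1]$ so that $\cU$ contains every $\varphi\in\cS$ with $|\varphi-B|<3\varepsilon$ on $r\overline\D$. If $\cU=\cS$, take $\varepsilon=1$. Let $\cV$ be the set of $\omega\in\cS$ with $|\omega(z)-z|<\varepsilon$ on $r\overline\D$. Fix $n\geq1/\varepsilon$ and write $\rho=\rho_n$, so that $1/(2n)\leq1-\rho\leq1/n$. Proposition~\ref{prop-slits}, applied to $F=f_\rho$, provides $\omega$ and $g$. Put $\varphi_0=\rho\,\omega\circ B$. Since $B$ preserves $m$,
\begin{equation}\label{eq-core1}
\cN(f_\rho)\leq C_\cV\Big|\int_\T(g\circ B)(f'\circ\varphi_0)\,dm\Big|.
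\end{equation}

The derivative of $g\circ B$ is bounded by $L=\|B'\|_\infty$. By Jackson's theorem, there is a trigonometric polynomial $Q$ of degree at most $n-1$ with $\|g\circ B-Q\|_\infty\leq C_0L/n$, where $C_0$ is absolute. Then $h=z^nQ$ is an analytic polynomial with $h(0)=0$, and on $\T$
\[
|h|\leq1-|\omega\circ B|+\frac{C_0L}n\leq(1+2C_0L)(1-|\varphi_0|).
\]
Let $|\lambda|<t:=\varepsilon/(1+2C_0L)$. By the maximum principle, $\varphi_0+\lambda h\in\cS$. This function is within $2\varepsilon$ of $\omega\circ B$ on $\D$, and $|\omega\circ B-B|<\varepsilon$ on $r\overline\D$ by the Schwarz lemma. Hence it belongs to $\cU$, and \eqref{eq-variation} yields
\[
t\,\Big|\int_\T Q\,(f'\circ\varphi_0)\,dm\Big|\leq\Lambda_n(f,\cU).
\]
By subordination, $\|f'\circ\varphi_0\|_1\leq M(\rho,f')$. Replacing $g\circ B$ by $Q$ thus changes the integral in \eqref{eq-core1} by at most $C_0LM(\rho,f')/n$.
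\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The upper bound is in Lemma~\ref{lem-upper}. For the lower bound, Lemma~\ref{lem-blaschke} with $B(z)=z$, $\cU=\cS$ and $t\to1$ gives
\[
(1-\rho_n^2)\,\|zf'(\rho_nz)\|_{1,n}\leq\Lambda_n(f).
\]
If $\Lambda_n(f)=0$, it follows that $\widehat f(1)=\dots=\widehat f(n)=0$, and $\cN_n(f)=0$. Otherwise, we may change the coefficients of $f$ of index greater than $n$, which affects neither $\Lambda_n(f)$ nor $\cN_n(f)$, so that $f$ is a polynomial with
\[
(1-\rho_n^2)M(\rho_n,f')\leq2\Lambda_n(f).
\]
Since $1-\rho_n^2\geq1/(2n)$, Proposition~\ref{prop-core} with $B(z)=z$ and $\cU=\cS$ gives $\cN(f_{\rho_n})\lesssim\Lambda_n(f)$, with an absolute constant. We conclude by Lemma~\ref{lem-quotient}~(2).
\end{proof}

It remains to construct $\omega$ and $g$.

\begin{proof}[Proof of Proposition~\ref{prop-slits}]
We may assume that $F$ is not constant. Let $\eta\in(0,1/100]$ be a small number, depending only on $\cV$, which will be fixed in Step~4. All implicit constants in this proof are absolute. For $z,c\in\D$ we write
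\[
\delta(z)=1-|z|,\qquad K(z,c)=\frac{\delta(c)^2}{|1-\overline cz|^2}.
\]

\subsection*{Step 1. Duality}
Consider the finitely supported families $\mu=(\mu_a)$ of nonnegative numbers indexed by the annulus $1-\eta\leq|a|<1$, and put $P\mu(\zeta)=\sum_a\mu_aP(a,\zeta)$. Let
\[
S=\sup\Big\{\sum_a\mu_au_F(a):\ P\mu\leq1\text{ on }\T\Big\}.
\]
Then $0<S\leq\sup u_F<\infty$, since $P\mu\leq1$ implies $\sum\mu_a\leq1$. In the space of real continuous functions on $\T$, the nonempty convex set $\{P\mu:\sum\mu_au_F(a)=S\}$ does not meet the open convex set $\{\phi:\max\phi<1\}$. By the Hahn--Banach theorem they are separated by a nonzero measure $\nu$. This measure is bounded above on the second set, so it is positive, and we normalize it to have mass $1$. Then $\int P\mu\,d\nu\geq1$ on the first set. Taking $\mu$ supported at one point, we get
\[
u_F(a)\leq S\int_\T P(a,\zeta)\,d\nu(\zeta),\qquad1-\eta\leq|a|<1.
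\]
In particular $|F'|\leq2S\eta^{-2}$ on the circle $|a|=1-\eta$, and hence inside it. Therefore
\[
H(z)=S\int_\T P(z,\zeta)\,d\nu(\zeta)+2S\eta^{-2}
\]
is a harmonic majorant of $u_F$ on $\D$, with $H(0)\leq3S\eta^{-2}$. We now fix $\mu$ with $P\mu\leq1$ and $\sum\mu_au_F(a)\geq S/2$.

\subsection*{Step 2. Random choice of the points}
Evaluating $P\mu$ at $a/|a|$ shows that $\mu_a\leq\delta(a)$. Select the points $a$ of the support of $\mu$ independently, each with probability $p_a=\eta\mu_a/(2\delta(a))$. For $z\in\D$,
\[
\sum_cp_cK(z,c)\leq\frac\eta2\sum_c\mu_c\frac{1-|c|^2}{|1-\overline cz|^2}\leq\frac\eta2,
\]
because the last sum is subharmonic near $\overline\D$ and equals $P\mu$ on $\T$. Let $E$ be the set of selected points $a$ for which the sum of $K(a,c)$ over the other selected points $c$ is at most $\eta$. By independence and Markov's inequality, $a\in E$ with probability at least $p_a/2$. The expectation of $\sum_{a\in E}\delta(a)u_F(a)$ is thus at least $\eta S/8$. We can therefore fix a finite set $E$ such that
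\begin{equation}\label{eq-E}
\sum_{a\in E}\delta(a)u_F(a)\geq\frac{\eta S}8
\qquad\text{and}\qquad
\sum_{c\in E\setminus\{a\}}K(a,c)\leq\eta\quad\text{for all }a\in E.
\end{equation}
Since $K(a,c)\geq\delta(c)^2/4$ and $\delta(a)\leq\eta$, we also have
\begin{equation}\label{eq-squares}
\sum_{c\in E}\delta(c)^2\leq5\eta.
\end{equation}

\subsection*{Step 3. The slits}
Fix once and for all a smooth radial function $\kappa$, supported in $\{|z|\leq1/100\}$, with $\int\kappa\,dA=1$. Let $a\in E$ and $\delta=\delta(a)$. The mean value property, written in polar coordinates, gives
\[
F'(a)=\delta^{-2}\int_0^{2\pi}\!\!\int_0^1F'(te^{i\theta})\,\kappa\Big(\frac{te^{i\theta}-a}\delta\Big)\,t\,dt\,d\theta.
\]
Only the rays that meet the disk $\{|z-a|\leq\delta/100\}$ contribute, and their directions fill an arc of length at most $\delta$. Hence one of these directions, say $\xi_a\in\T$, satisfies
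\begin{equation}\label{eq-bump}
\Big|\int_0^1F'(t\xi_a)\gamma_a(t)\,dt\Big|\geq\delta|F'(a)|\geq\frac12u_F(a),
\qquad\gamma_a(t):=t\,\kappa\Big(\frac{t\xi_a-a}\delta\Big).
\end{equation}
The function $\gamma_a$ is supported where $\big|t-|a|\big|\leq\delta/100$, and $|\gamma_a|\lesssim1$, $|\gamma_a'|\lesssim1/\delta$. Put $a^*=|a|\xi_a$, so that $|a^*-a|\leq\delta/50$, and define
\[
\Gamma_a=\{t\xi_a:1-2\delta\leq t<1\},\qquad D_a=\{|z-a^*|<\delta/2\},\qquad b_a=a^*+\frac{i\xi_a\delta}4.
\]
The slit $\Gamma_a$ cuts $D_a$ into two open half-disks. We call $D_a^+$ the one containing $b_a$.

Let $a,c\in E$. If $z\in\Gamma_c$, then $|1-\overline cz|\leq1-|c|^2+|z-c|\leq4\delta(c)$. If $z\in D_a$, then $|z-a|\leq0.52\,\delta(a)\leq0.52\,|1-\overline ca|$. Hence
\begin{equation}\label{eq-K}
K(z,c)\geq\frac1{16}\quad(z\in\Gamma_c),\qquad K(z,c)\leq5K(a,c)\quad(z\in D_a).
\end{equation}
As $5\eta<1/16$, \eqref{eq-E} shows that $\Gamma_c\cap D_a=\emptyset$ for $c\neq a$.

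The domain $\Omega_E=\D\setminus\bigcup_{a\in E}\Gamma_a$ thus contains every $D_a^+$. It is starlike with respect to $0$ and has a locally connected boundary. Let $\omega$ be the conformal map of $\D$ onto $\Omega_E$ with $\omega(0)=0$ and $\omega'(0)>0$. It extends continuously to $\overline\D$. Let $\psi=\omega^{-1}$.

\subsection*{Step 4. The Green function}
Let $\cG=\log(1/|\psi|)$ and $\cG_a$ be the Green functions of $\Omega_E$ and of $\D\setminus\Gamma_a$, with pole at $0$. We have $\cG\leq\cG_a\leq\log(1/|z|)$. We claim that, for $\eta$ small enough,
\begin{equation}\label{eq-green}
\omega\in\cV\qquad\text{and}\qquad\cG(b_a)\asymp\delta(a)\quad\text{for all }a\in E.
\end{equation}

We first treat a single slit. After a rotation, $\xi_a=1$. With $\delta=\delta(a)$ and the principal square root, the function
\[
\Theta(z)=\bigg(\Big(\frac{1-z}{1+z}\Big)^2-\Big(\frac\delta{1-\delta}\Big)^2\bigg)^{1/2}
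\]
maps $\D\setminus\Gamma_a$ conformally onto the right half-plane, and $\Theta(0)>0$. As $\delta\to0$, we have $\Theta(0)\to1$ and $\Theta(b_a)/\delta\to q:=((1-i/4)^2/4-1)^{1/2}$, where $\Re q>0$. Therefore
\[
\cG_a(b_a)=\log\Big|\frac{\Theta(b_a)+\Theta(0)}{\Theta(b_a)-\Theta(0)}\Big|=(2\Re q+o(1))\,\delta.
\]
So $\cG_a(b_a)\geq\delta(a)\Re q$ once $\eta$ is below an absolute constant.

To account for the other slits, we use the positive superharmonic functions
\[
\Phi_c(z)=\delta(c)\min\Big(1,\log\Big|\frac{1-\overline cz}{z-c}\Big|\Big),\qquad c\in E.
\]
Since $\min(1,\log(1/x))\asymp1-x^2$ on $[0,1)$, we have $\Phi_c(z)\asymp\delta(z)K(z,c)$ on $\D$. By \eqref{eq-K}, $\log(1/|z|)\lesssim\Phi_c(z)$ on $\Gamma_c$. Now $\cG_a-\cG$ is harmonic in $\Omega_E$ and continuous on its closure. It vanishes on $\T\cup\Gamma_a$, and it is at most $\log(1/|z|)$ on the other slits. The maximum principle, followed by \eqref{eq-K} and \eqref{eq-E}, gives
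\[
\cG_a(b_a)-\cG(b_a)\lesssim\sum_{c\in E\setminus\{a\}}\Phi_c(b_a)\lesssim\delta(a)\sum_{c\in E\setminus\{a\}}K(a,c)\leq\eta\,\delta(a).
\]
Hence $\cG(b_a)\gtrsim\delta(a)$ if $\eta$ is below an absolute constant. Also $\cG(b_a)\leq\log(1/|b_a|)\lesssim\delta(a)$.

The same argument applies to the harmonic function $\log(1/|z|)-\cG(z)$, whose value at $0$ is $\log(1/\omega'(0))$. By \eqref{eq-squares},
\[
0\leq\log\frac1{\omega'(0)}\lesssim\sum_{c\in E}\Phi_c(0)\lesssim\eta.
\]
By the Schwarz lemma and the compactness of $\cS$, every element of $\cS$ whose derivative at $0$ is close enough to $1$ lies in $\cV$. This proves \eqref{eq-green}, and $\eta$ is now fixed.

\subsection*{Step 5. The function $g$}
Let $a\in E$ and $\delta=\delta(a)$. On $D_a^+$ the map $\psi$ has no zero, and $|\psi|\to1$ on the diameter $\Gamma_a\cap D_a$. By reflection, $\psi|_{D_a^+}$ extends to a holomorphic function $\psi_a$ on $D_a$. It maps $D_a^+$ injectively into $\D$, the other half-disk injectively into $\C\setminus\overline\D$, and the diameter into $\T$. If two points of the diameter had the same image, the open mapping theorem would contradict the injectivity on $D_a^+$. So $\psi_a$ is univalent.

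We have $\dist(b_a,\partial\Omega_E)=\delta/4$. Koebe's one-quarter theorem for $\omega$, the Schwarz lemma and \eqref{eq-green} give
\[
|\psi'(b_a)|\asymp\frac{1-|\psi(b_a)|}{\dist(b_a,\partial\Omega_E)}\asymp1.
\]
By Koebe's distortion theorem for $\psi_a$, it follows that $|\psi_a'|\asymp1$ and $|\psi_a''|\lesssim1/\delta$ on the disk $\{|z-a^*|\leq\delta/4\}$. Thus
\[
\tau_a(t):=\psi_a(t\xi_a),\qquad\big|t-|a|\big|\leq\delta/4,
\]
parametrizes an arc $J_a\subset\T$, with $|\tau_a'|\asymp1$, $|\tau_a''|\lesssim1/\delta$ and $\omega(\tau_a(t))=t\xi_a$. The arcs $J_a$ are pairwise disjoint, because the sets $\omega(J_a)\subset\Gamma_a\cap D_a$ are.

Define $g=0$ outside these arcs, and
\[
g(\tau_a(t))=\epsilon_a\,\delta(a)\,\frac{\gamma_a(t)}{|\tau_a'(t)|},
\]
where $|\epsilon_a|=1$ is chosen so that $\epsilon_a\int_0^1F'(t\xi_a)\gamma_a(t)\,dt\geq0$. The function $g$ vanishes near the endpoints of each $J_a$. It is therefore of class $C^1$, and the bounds on $\gamma_a$ and $\tau_a$ give $|g'|\lesssim1$. On $J_a$ we have $|g|\lesssim\delta(a)\lesssim1-|\omega|$. Finally, by \eqref{eq-bump} and \eqref{eq-E},
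\[
\int_\T g\,(F'\circ\omega)\,dm=\frac1{2\pi}\sum_{a\in E}\delta(a)\Big|\int_0^1F'(t\xi_a)\gamma_a(t)\,dt\Big|\gtrsim\eta S\gtrsim\eta^3H(0).
\]
Dividing $g$ by an absolute constant completes the proof.
\end{proof}

\section{Bounded coefficients and coefficients tending to zero}\label{sec-bounded}

We turn to Theorem~\ref{thm-bounded}. Let $\cP$ be the set of polynomials $\omega$ with $\|\omega\|_\infty<1$. Note that $\cP\cap\cS$ is dense in $\cS$. For $j=0$, the next lemma is the one-dimensional case of the disk-attaching argument of \cite{Poletsky,BuS}. We need it for $j=1$ as well, and the proof is the same.

\begin{lem}\label{lem-disks}
Let $\Psi:\D\to\C$ be continuous and let $j\in\{0,1\}$. The function
\[
\cE(a)=\sup\Big\{\Re\int_\T\Psi(\omega(\lambda))\,\overline\lambda^{\,j}\,dm(\lambda):\ \omega\in\cP,\ \omega(0)=a\Big\}
\]
is lower semicontinuous from $\D$ to $(-\infty,\infty]$. Let $\varphi_0\in\cP$ and $t<\int_\T\cE\circ\varphi_0\,dm$. Then, for all large $N$, there is $\varphi_N\in\cP$ with $\varphi_N(0)=\varphi_0(0)$ and
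\[
\Re\int_\T\Psi(\varphi_N(\zeta))\,\overline\zeta^{\,jN}\,dm(\zeta)>t,
\]
and these polynomials can be chosen to converge to $\varphi_0$ locally uniformly on $\D$.
\end{lem}

\begin{proof}
Write $\omega=a+q$ with $q(0)=0$. For fixed $q$, the condition $a+q\in\cP$ is open in $a$, and the integral is continuous in $a$. Hence $\cE$ is lower semicontinuous. We can thus choose a continuous function $\gamma<\cE\circ\varphi_0$ on $\T$ with $\int\gamma\,dm>t$. Each point of $\T$ has a neighborhood on which one polynomial $q$, with $q(0)=0$, satisfies
\[
\sup_\zeta\|\varphi_0(\zeta)+q\|_\infty<1,\qquad\Re\int_\T\Psi(\varphi_0(\zeta)+q(\lambda))\,\overline\lambda^{\,j}\,dm(\lambda)>\gamma(\zeta).
\]
By compactness, there are $r<1$ and step functions $c_1,\dots,c_d$ on $\T$ such that $Q(\zeta,\lambda)=\sum_{k=1}^dc_k(\zeta)\lambda^k$ satisfies $|\varphi_0(\zeta)+Q(\zeta,\lambda)|\leq r$ on $\T^2$ and
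\begin{equation}\label{eq-double}
\Re\iint_{\T^2}\Psi(\varphi_0(\zeta)+Q(\zeta,\lambda))\,\overline\lambda^{\,j}\,dm(\lambda)\,dm(\zeta)>t.
\end{equation}
Let $Q_l=\sum_k(\sigma_lc_k)(\zeta)\lambda^k$. The Fej\'er kernel is positive, so $|\sigma_l\varphi_0+Q_l|\leq r$. For $l$ large we therefore have $|\varphi_0+Q_l|\leq(1+r)/2$ and, by dominated convergence, \eqref{eq-double} holds with $Q_l$ in place of $Q$. Fix such an $l$. For $N>l$ the function
\[
\varphi_N(\zeta)=\varphi_0(\zeta)+Q_l(\zeta,\zeta^N)
\]
is an analytic polynomial in $\cP$, and $\varphi_N-\varphi_0$ is divisible by $\zeta^{N-l}$. Hence $\varphi_N(0)=\varphi_0(0)$ and $\varphi_N\to\varphi_0$ locally uniformly. It remains to recall that $\int\phi(\zeta,\zeta^N)\,dm\to\iint\phi\,dm\,dm$ for every continuous $\phi$ on $\T^2$, as one checks on characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Let $V_f$ be the function $\cE$ associated with $\Psi=u_f$ and $j=0$. Clearly $V_f\geq u_f$, and $V_f$ lies below every superharmonic majorant of $u_f$. Lemma~\ref{lem-disks} with $\varphi_0(z)=a+rz$ shows that $V_f$ satisfies the super-mean value inequality. So either $V_f\equiv\infty$ and $u_f$ has no superharmonic majorant, or $V_f$ is the least one. In both cases $V_f(0)=\cN(f)$.

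For $\Psi=f$ and $j=1$, we have $\cE(a)=\sup_\omega\Re(f'(a)\omega'(0))=u_f(a)$. This follows from the Schwarz--Pick lemma and the approximation of automorphisms by elements of $\cP$.

Let $\cU\subset\cS$ be open, let $\varphi_0\in\cP\cap\cU$ and let $t<\int V_f\circ\varphi_0\,dm$. The lemma with $j=0$ gives $\varphi\in\cP\cap\cU$ with $\int u_f\circ\varphi\,dm>t$. The lemma with $j=1$, applied to $\varphi$, then gives $\Lambda_n(f,\cU)>t$ for all large $n$. Thus
\begin{equation}\label{eq-local}
\liminf_{n\to\infty}\Lambda_n(f,\cU)\geq\int_\T V_f\circ\varphi_0\,dm.
\end{equation}
The choice $\varphi_0=0$, $\cU=\cS$, together with Lemma~\ref{lem-upper}, proves \eqref{eq-sharp}. For $f(z)=z$ we have $\Lambda_n(f)=\cN(f)=1$. For $f(z)=z^k$ we have $\Lambda_k(f)=1$ and $\cN(f)\leq\sup u_f\leq2(1-1/k)^{k-1}$, which tends to $2/e$. So both constants are best possible.

\medskip

We next prove that the conditions in (1) and (2) are necessary. Let $\beta$ be the value at $0$ of the greatest harmonic minorant of $V_f$, with $\beta=\infty$ if $V_f\equiv\infty$. The right-hand side of \eqref{eq-local} is at least $\beta$. Hence, for $t<\beta$ and $N\geq1$, the open set
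\[
\{\varphi\in\cS:\ |\widehat{f\circ\varphi}(n)|>t\text{ for some }n\geq N\}
\]
is dense in $\cS$. By Baire's theorem, $\limsup_n|\widehat{f\circ\varphi}(n)|\geq\beta$ for all $\varphi$ in a residual subset of $\cS$. If $u_f$ has no superharmonic majorant, then $\beta=\infty$. If $u_f$ is not majorized by a potential, then $\beta>0$.

Sufficiency in (1) is contained in Lemma~\ref{lem-upper}. For (2), let $V\geq u_f$ be a potential and let $\varphi$ be a symbol. For $r<1$, let $V^r$ be the Poisson modification of $V$ in $r\D$. It is nonnegative and superharmonic, it equals $V$ outside $r\D$, and it tends to $0$ pointwise as $r\to1$. We split the integral in \eqref{eq-cauchy} according to whether $|\varphi(\rho_n\zeta)|\geq r$ or not, and obtain
\[
\frac2e\big|\widehat{f\circ\varphi}(n)\big|\leq V^r(\varphi(0))+(1-\rho_n^2)M(\rho_n,\varphi')\max_{|z|\leq r}|f'(z)|.
\]
Since $\sum|\widehat\varphi(k)|^2\leq1$, dominated convergence gives
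\[
(1-\rho_n^2)^2M(\rho_n,\varphi')^2\leq\sum_{k\geq1}\big(k\rho_n^{k-1}(1-\rho_n^2)\big)^2|\widehat\varphi(k)|^2\longrightarrow0.
\]
Letting $n\to\infty$ and then $r\to1$ finishes the proof.
\end{proof}

\section{Functions with values in a given domain}\label{sec-domain}

Let $\Omega$ be as in Theorem~\ref{thm-domain}, and let $F:\D\to\Omega$ be a universal covering map with $F(0)=a$. The holomorphic maps of $\D$ into $\Omega$ are the functions $F\circ\varphi$ with $\varphi$ a symbol. Those sending $0$ to $a$ are obtained with $\varphi\in\cS$. The hyperbolic radius $R_\Omega$ is defined by $R_\Omega\circ F=u_F$. The Schwarz lemma and a theorem of Beardon and Pommerenke \cite[Theorem~1]{BP} give, with an absolute constant,
\begin{equation}\label{eq-BP}
d_\Omega\leq R_\Omega\lesssim d_\Omega\,(1+\beta_\Omega),
\end{equation}
where
\[
\beta_\Omega(z)=\inf\Big\{\Big|\log\frac{|z-b|}{|c-b|}\Big|:\ b,c\in\partial\Omega,\ c\neq b,\ |z-b|=d_\Omega(z)\Big\}.
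\]
The ratio $R_\Omega/d_\Omega$ need not be bounded. The two functions nevertheless have the same superharmonic majorants, up to a constant factor.

\begin{lem}\label{lem-distance}
If $W$ is a superharmonic majorant of $d_\Omega$ on $\Omega$, then $R_\Omega\lesssim W$, with an absolute constant.
\end{lem}

\begin{proof}
Fix $z\in\Omega$, and write $d=d_\Omega(z)$ and $\beta=\beta_\Omega(z)$. By \eqref{eq-BP} we may assume that $\beta\geq2$. Let $b\in\partial\Omega$ with $|z-b|=d$. The annulus $\{\zeta:de^{-\beta}<|\zeta-b|<de^\beta\}$ contains $z$ and no boundary point, so it lies in $\Omega$. On the circle $|\zeta-b|=de^\beta/2$ we thus have $W\geq d_\Omega\geq de^\beta/4$. Also $W\geq0$ everywhere. The minimum principle between the radii $de^{-\beta}$ and $de^\beta/2$ gives
\[
W(z)\geq\frac{de^\beta}4\cdot\frac\beta{2\beta-\log2}\geq\frac{de^\beta}8\geq\frac{d(1+\beta)}8.\qedhere
\]
\end{proof}

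\begin{proof}[Proof of Theorem~\ref{thm-domain}]
The function $u_F$ is invariant under the covering group. If it has a superharmonic majorant, then its least one $V_F$ is invariant too, and so is the greatest harmonic minorant of $V_F$. Both therefore descend to $\Omega$. It follows that $u_F$ has a superharmonic majorant on $\D$ if and only if $R_\Omega$ has one on $\Omega$. In that case $V_F=V\circ F$, where $V$ is the least superharmonic majorant of $R_\Omega$, and $V_F$ is a potential on $\D$ if and only if $V$ is a potential on $\Omega$.

By \eqref{eq-BP} and Lemma~\ref{lem-distance}, $V$ exists if and only if $d_\Omega$ has a superharmonic majorant, and then $d_\Omega\leq V\lesssim W$ for every such majorant $W$. A nonnegative superharmonic function lying below a potential is a potential. The three assertions now follow from Theorem~\ref{thm-bounded} applied to $F$, since $\cN(F)=V(a)$.
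\end{proof}

\begin{examples}
1) If $\C\setminus\Omega$ has zero capacity, the positive superharmonic functions on $\Omega$ are constant. The condition in (1) then means that $d_\Omega$ is bounded, and the condition in (2) never holds; compare \cite{F1,F2}.

\medskip

\noindent2) Let $\Omega=\{|z|>1\}\setminus E$, where $E$ is a closed discrete subset of $\C$, and let
\[
\theta=\limsup_{z\to\infty}\frac{d_\Omega(z)}{\log|z|}.
\]
Then all maps of $\D$ into $\Omega$ have bounded coefficients if and only if $\theta<\infty$, and their coefficients all tend to zero if and only if $\theta=0$.

Indeed, if $\theta<\infty$, then $C\log|z|$ majorizes $d_\Omega$ for some $C$. If $\theta=0$, there is a majorant $\chi(\log|z|)$ with $\chi$ concave, $\chi(0+)=0$ and $\chi(t)=o(t)$ at infinity, and this is a potential. Conversely, a superharmonic majorant $W$ of $d_\Omega$ extends across $E$. If $d_\Omega(z_0)\geq2$, the minimum principle gives
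\[
W(z)\geq\frac{d_\Omega(z_0)}{6\log|z_0|}\log\Big|\frac{1-\overline{z_0}z}{z-z_0}\Big|,\qquad|z-z_0|\geq1.
\]
Letting $z_0\to\infty$, we find that $W(z)\geq\frac\theta6\log|z|$.

\medskip

\noindent3) Suppose that $\C\setminus\Omega\subset\R$. The condition in (1) holds if and only if $|\Im z|$ has a harmonic majorant on $\Omega$, a property studied by Benedicks \cite{Benedicks}. For one direction, $|\Im z|$ is subharmonic and at most $d_\Omega(z)$. For the other, averaging a harmonic majorant $H$ of $|\Im z|$ over the circle of center $z$ and radius $d_\Omega(z)/2$ gives $H(z)\geq d_\Omega(z)/\pi$.
\end{examples}

\begin{proof}[Proof of Theorem~\ref{thm-log}]
Here $\Omega=\C\setminus2\pi i\Z$, and implicit constants may depend on $a$. For $z\in\Omega$, put $x(z)=|\Re z|$ and $y(z)=\log^+(1/d_\Omega(z))$. Let $X(r)$ and $Y(r)$ be the means of $x\circ F$ and $y\circ F$ over $r\T$, and let $l(r)=\log\frac1{1-r}$. We first check that
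\begin{equation}\label{eq-X}
X(r)=2l(r)+O(\log l(r)),\qquad r\to1,
\end{equation}
which is a form of the classical estimate for the Nevanlinna characteristic of the modular function. We have $d_\Omega\leq x+\pi$ and $\beta_\Omega\leq y+O(1)$. Hence, by inspection and by \eqref{eq-BP},
\[
\log|\sinh(z/2)|=\frac x2-y+O(1),\qquad0\leq\log R_\Omega+y\lesssim\log(2+x+y).
\]
The functions $\log|\sinh(F/2)|$ and $\log|F'|=\log R_\Omega\circ F-\log(1-|z|^2)$ are harmonic on $\D$. Taking means and using the concavity of the logarithm, we get
\[
X(r)=2Y(r)+O(1),\qquad Y(r)=l(r)+O\big(\log(2+X(r)+Y(r))\big).
\]
This proves \eqref{eq-X}.

Let $f=F\circ\varphi$ with $\varphi\in\cS$. Since $|\Re F|$ is subharmonic,
\[
|\widehat f(n)|r^n\leq2\int_\T|\Re f(r\zeta)|\,dm(\zeta)\leq2X(r).
\]
The choice $r=1-1/(n\log n)$ gives $\Lambda_n(F)\leq4\log n+O(\log\log n)$.

For the lower bound, let $\cU$ be a nonempty open subset of $\cS$, and pick a finite Blaschke product $B\in\cU$. Put $r=1-(\log n)/n$, $t=1-1/\log n$ and $G=BF'(rB)$. For $n$ large, Lemma~\ref{lem-blaschke} applies. Together with Lemma~\ref{lem-quotient}~(3), it gives
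\[
\Lambda_n(F,\cU)\geq t(1-r^2)\Big(\|G\|_1-\frac3n\|G'\|_1\Big).
\]
As $\Omega$ contains the left and the right half-plane, $R_\Omega\geq2x$. Since $B$ preserves $m$,
\[
(1-r^2)\|G\|_1=\int_\T R_\Omega(F(r\zeta))\,dm(\zeta)\geq2X(r)=4\log n+O(\log\log n).
\]
Differentiating Schwarz's integral formula on the circle of radius $(1+r)/2$ yields
\[
\|G'\|_1\leq\|B'\|_\infty\big(M(r,F')+M(r,F'')\big)\lesssim\|B'\|_\infty\frac{X((1+r)/2)}{(1-r)^2}.
\]
So $(1-r^2)\|G'\|_1/n$ stays bounded, and $\Lambda_n(F,\cU)\geq4\log n-O(\log\log n)$. The case $\cU=\cS$ proves the first assertion. Since $\cU$ is arbitrary, the open sets
\[
\{\varphi\in\cS:\ |\widehat{F\circ\varphi}(n)|>(4-1/N)\log n\text{ for some }n\geq N\},\qquad N\geq1,
\]
are dense. Any $\varphi$ in their intersection gives the second assertion.
\end{proof}

\section{Extensions to weighted Beurling--Sobolev spaces}\label{sec-weighted}

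Throughout this section $w$ is nonincreasing and slowly oscillating. Iterating the inequality $w_n\lesssim w_{2n}$, we find $d\geq0$ such that
\begin{equation}\label{eq-weight}
\frac1{w_k}\lesssim\frac{(1+k/n)^d}{w_n},\qquad k\geq0,\ n\geq1.
\end{equation}
The map $\varphi\mapsto f\circ\varphi$ is not linear, so the uniform boundedness principle does not give (1)$\Rightarrow$(2) in Theorem~\ref{thm-weighted}. This is why Proposition~\ref{prop-core} was stated for arbitrary neighborhoods.

\begin{proof}[Proof of Theorem~\ref{thm-weighted}]
Assume (3), and let $\varphi$ be a symbol. Fix an integer $N\geq8/(1-|\varphi(0)|)$ and put $\rho=\rho_{Nn}$. The Schwarz--Pick lemma gives $1-|\varphi(z)|\geq\frac12(1-|\varphi(0)|)(1-|z|)$, so that $|\varphi(z)|\leq\rho^2$ for $|z|\leq\rho_n$. By \eqref{eq-harmonic}, $u_{f_\rho}$ has a harmonic majorant $H$ with $H(0)\lesssim1/w_{Nn}\lesssim1/w_n$. For $|z|\leq\rho^2$,
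\[
H(z/\rho)\geq u_{f_\rho}(z/\rho)\geq\rho(1-|z|)|f'(z)|\geq\frac1{2e}u_f(z).
\]
Lemma~\ref{lem-upper} and the mean value property give $|\widehat{f\circ\varphi}(n)|\leq e^2H(\varphi(0)/\rho)$. Since $|\varphi(0)|/\rho\leq|\varphi(0)|^{1/2}$, Harnack's inequality bounds this by $C/w_n$, where $C$ depends on $\varphi$ only through $|\varphi(0)|$. This proves (1) and (2).

\medskip

Conversely, assume (1) or (2). Then $\cS$ is the union of the closed sets
\[
\{\varphi\in\cS:\ w_n|\widehat{f\circ\varphi}(n)|\leq j\text{ for all }n\geq1\},\qquad j\geq1.
\]
By Baire's theorem there are a finite Blaschke product $B\in\cS$ and a neighborhood $\cU$ of $B$ such that $\Lambda_n(f,\cU)\lesssim1/w_n$. In view of Proposition~\ref{prop-core}, (3) will follow from
\begin{equation}\label{eq-means}
M(\rho_n,f')\lesssim\frac n{w_n}.
\end{equation}

Let $G=f\circ B$. The set $\cU'=\{\omega\in\cS:B\circ\omega\in\cU\}$ is a neighborhood of the identity, and $\Lambda_n(G,\cU')\leq\Lambda_n(f,\cU)$. For large $n$, we apply Lemma~\ref{lem-blaschke} to $G$, $\cU'$ and the identity map, with $r=\rho_n$ and $t=1/2$. Combined with Lemma~\ref{lem-quotient}, it gives
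\[
\|\sigma_n(zG')\|_1\leq\|zG'\|_{1,n}\leq e\|zG'(\rho_nz)\|_{1,n}\lesssim\frac{n+1}{w_n}.
\]
After enlarging the constant, the bound for $\|\sigma_n(zG')\|_1$ holds for all $n\geq0$. Every $h\in H(\D)$ satisfies $h_r=(1-r)^2\sum_{k\geq0}(k+1)r^k\sigma_kh$. With \eqref{eq-weight}, we deduce that
\[
M(\rho_n,G')\lesssim\frac1{n^2w_n}\sum_{k\geq0}(k+1)^2(1+k/n)^de^{-k/n}\lesssim\frac n{w_n}.
\]
To return to $f$, let $L=\|B'\|_\infty$ and fix an integer $N\geq4L$. We have $|B(z)|\leq|z|$ and $1-|B(z)|\leq L(1-|z|)$. So the preimage under $B$ of the annulus $\Delta=\{\rho_n<|z|<\rho_{2n}\}$ lies in $\{\rho_n<|z|<\rho_{Nn}\}$. By a change of variables,
\[
\frac1nM(\rho_n,f')\lesssim\int_\Delta|f'|\,dA\leq\int_{B^{-1}(\Delta)}|G'|\,|B'|\,dA\lesssim\frac1nM(\rho_{Nn},G')\lesssim\frac1{w_n}.
\]
This proves \eqref{eq-means}, and hence (3).

Finally, let $w_n=(n+1)^{-\alpha}$ with $\alpha>0$. Then \eqref{eq-means} says that $M(r,f')=O((1-r)^{-\alpha-1})$, and integration gives $M(r,f)=O((1-r)^{-\alpha})$. Conversely, this bound implies (2), by the first inequality in \eqref{eq-classical}.
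\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-weights}]
By the second inequality in \eqref{eq-classical} and H\"older's inequality,
\[
\Lambda_n(f)\leq\big\|(1/v_k)_{1\leq k\leq n}\big\|_{\ell^s}\|f\|_{\ell^p_a(v)}.
\]
Sufficiency thus follows from Theorem~\ref{thm-weighted} and the closed graph theorem.

Conversely, assume that all the operators are bounded. The seminorms $f\mapsto w_n\,\cN(f_{\rho_n})$ are continuous on $\ell^p_a(v)$, and they are pointwise bounded by Theorem~\ref{thm-weighted}. By the uniform boundedness principle,
\begin{equation}\label{eq-UBP}
w_n\,\cN(f_{\rho_n})\lesssim\|f\|_{\ell^p_a(v)},\qquad n\geq1.
\end{equation}
Lemma~\ref{lem-upper} gives $\cN(z^k)\geq2/e$. Taking $f=z^k$ with $1\leq k\leq n$, we get $w_n\lesssim v_k$. This settles the case $p\leq2$.

Let $p>2$. Fix $n$, let $J=\lfloor\log_2n\rfloor$, and let $x_0,\dots,x_J\geq0$ satisfy $\sum x_j^2=1$. Put $y_j=\max(x_j^2,2^{-j/2})$, so that $\sum y_j<5$. Choose arcs $I_j\subset\T$ of length $y_j/2$ and center $\zeta_j$ whose doubles are disjoint. Let $r_j=\rho_{2^j}$. The integral $\int_{I_j}P(r_j\zeta,\xi)\,dm(\zeta)$ is at most $1$ for all $\xi\in\T$, and it is $\lesssim2^{-j}/y_j\leq2^{-j/2}$ when $\xi$ is outside the double of $I_j$. By the Herglotz representation and \eqref{eq-harmonic},
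\begin{equation}\label{eq-arcs}
\sum_{j=0}^J\int_{I_j}u_F(r_j\zeta)\,dm(\zeta)\lesssim\cN(F),\qquad F\in H(\overline\D).
\end{equation}

Let $L_j$ be the power of $2$ in $(1/(2y_j),1/y_j]$. Then $1\leq L_j\leq2^j$, and we cut $[2^j,2^{j+1})$ into $2^j/L_j$ blocks of $L_j$ consecutive integers. Define a random polynomial $f$ by
\[
\widehat f(k)=\pm\,x_j2^{-j/2}\,\overline{\zeta_j}^{\,k},\qquad2^j\leq k<2^{j+1},\quad0\leq j\leq J,
\]
with one independent sign for each block and all other coefficients zero. Let $F=f_{\rho_n}$ and $z=r_j\zeta$ with $\zeta\in I_j$. On a block of $[2^j,2^{j+1})$, the argument of $(\zeta\overline{\zeta_j})^k$ varies by at most $1/4$, and $(\rho_nr_j)^k\geq e^{-4}$. The contribution of this block to $zF'(z)$ therefore has modulus $\gtrsim x_j2^{j/2}L_j$. By Khinchin's inequality,
\[
\mathbb E\,u_F(z)\gtrsim2^{-j}\,x_j2^{j/2}L_j\,(2^j/L_j)^{1/2}\gtrsim x_jy_j^{-1/2}.
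\]
The left-hand side of \eqref{eq-arcs} thus has expectation $\gtrsim\sum x_jy_j^{1/2}\geq1$. So $\cN(f_{\rho_n})\gtrsim1$ for some choice of signs. By \eqref{eq-UBP} and the slow oscillation of $v$,
\[
w_n\lesssim\big\|(x_j/b_j)_{0\leq j\leq J}\big\|_{\ell^p},\qquad b_j:=2^{j/s}/v_{2^j}.
\]
Take $x_j$ proportional to $b_j^{s/2}$. The right-hand side becomes $\|(b_j)_{j\leq J}\|_{\ell^s}^{-1}$, and $\|(b_j)_{j\leq J}\|_{\ell^s}\gtrsim\|(1/v_k)_{1\leq k\leq n}\|_{\ell^s}$. This is the required inequality.
\end{proof}

\end{document}
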